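\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\HQ}{HQ}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
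\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\parindent0pt
\parskip1ex
\title{\bf Assignment of invariant factors by output feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the conjugacy classes into which the state matrix of a generic complex linear system can be moved by output feedback of a given McMillan degree. The answer is the non-vanishing of a product of Schubert classes of square shape, taken in the cohomology of a Grassmannian for static feedback and in its quantum cohomology for dynamic feedback. The same product counts the solutions. Over the real numbers, we give a bound under which a generic system can be assigned every class with at most $c$ non-constant invariant factors. For $c=1$ these are the classical theorems on pole placement. As an application, we find the asymptotics of the shortest deadbeat time attainable by real static output feedback.
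\end{abstract}

\section{Introduction}
How far the dynamics of a linear system can be changed by feedback is one of the basic questions of control theory. Let $\dot x=Ax+Bu$, $y=Cx$ be a system with $n$ states, $m$ inputs and $p$ outputs. A static output feedback $u=Jy$ replaces $A$ by $A+BJC$, and a dynamic compensator of McMillan degree $q$ replaces it by a matrix of size $n+q$. One may try to prescribe the characteristic polynomial of the new matrix or, more finely, its invariant factors, that is, its conjugacy class.

If the whole state is measured, the finer problem is solved by H.~H.~Rosenbrock's structure theorem \cite{Ro}. For output feedback it is known as the general problem of pole assignment. Rosenbrock and G.~E.~Hayton \cite{RH} give sufficient conditions for compensators of large enough degree, see also \cite{ZK}. For static feedback there are eigenstructure methods, which are surveyed in \cite{SADG}. No simple criterion can be expected to cover all systems, since static pole placement is already NP-hard \cite{Fu}. It is therefore customary to ask about generic systems.

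For the characteristic polynomial, the generic theory is well developed. Over $\CC$, R.~Hermann and C.~Martin \cite{HM} found the threshold $n\leq mp$ for static feedback. R.~Brockett and C.~Byrnes \cite{BB} showed that for $n=mp$ the number of solutions is the degree of a Grassmannian. J.~Rosenthal \cite{Ros} found the threshold $n+q\leq mp+q(m+p)$ for dynamic feedback, and the solutions were counted by M.~S.~Ravi, Rosenthal and X.~Wang \cite{RRW}. Over $\RR$, Wang \cite{Wa} proved that $n<mp$ suffices, and Rosenthal and Wang \cite{RW} extended this to dynamic feedback.

To our knowledge, no necessary and sufficient condition has been known for the invariant factors, even for static feedback and generic complex systems. We give such a condition for all $n,m,p,q$. Let $w_1,\dots,w_r$ be the entries of the Weyr characteristics of all eigenvalues of the prescribed class. Then the class can be assigned if and only if all $w_i\leq\min(m,p)$ and the quantum product of the Schubert classes of the squares $w_i\times w_i$ has a term of degree at most $q$ in the quantum parameter. Unlike in pole placement, a count of parameters does not decide the question.

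In Section \ref{transl} we translate the problem into one about pairs of subsheaves of a trivial bundle on the projective line. The criterion is proved in Section \ref{crit}, where the solutions are also counted. In Section \ref{real} we turn to real feedback and extend the theorems of Wang and of Rosenthal and Wang from one invariant factor to $c$ of them. In the static case and for $c\leq\min(m,p)$, the inequality $c(n+\min(m,p))\leq mp$ is sufficient, while $c(n-c/4)\leq mp$ is necessary. We do not obtain an exact criterion for generic real systems. It would have to differ from the complex one, as is known for pole placement with $n=mp$ \cite{EG}.

Three ideas are taken from the theory of pole placement: the vector bundle of a system \cite{MH}, intersection theory on a compactified space of compensators \cite{BB,Ros,RRW}, and linearization at a degenerate compensator \cite{Wa,LK,RW}.

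\section{Theoretical background}
We work over $\CC$ unless real objects are mentioned. We fix integers $n,m,p\geq1$ and $q\geq0$, and put $V=\CC^m\oplus\CC^p$.

\subsection{Systems and conjugacy classes}
A \textit{system} is a triple $\Sigma=(A,B,C)\in\CC^{n\times n}\times\CC^{n\times m}\times\CC^{p\times n}$. A property holds for a \textit{generic} (real) system if it holds at all (real) points of a non-empty Zariski open set of systems. A generic system is \textit{minimal}, that is, controllable and observable.

A \textit{compensator of degree $q$} is a proper rational $m\times p$ matrix of McMillan degree $q$. It has a minimal realization $H(s-F)^{-1}G+J$ with $F$ of size $q$, which is unique up to base change. A real compensator has a real minimal realization (see \cite{Ka}). Static feedback is the case $q=0$. The \textit{closed loop matrix} is
\[X=\begin{pmatrix}A+BJC&BH\\ GC&F\end{pmatrix}.\]
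For a conjugacy class $\Omega$ of matrices of size $n+q$, let $\Sol(\Sigma,\Omega)$ be the set of compensators of degree $q$ with $X\in\Omega$. We call $\Omega$ \textit{real} if it contains a real matrix.

The class $\Omega$ is determined by the $\CC[s]$-module $T=\coker(s-X_0)$, where $X_0\in\Omega$. We regard $T$ as a torsion sheaf of length $n+q$ on $\PP^1$ which vanishes at $\infty$. The \textit{Weyr numbers} of $\Omega$ are the non-zero integers among
\[w_{\lambda,j}=\dim\,(s-\lambda)^{j-1}T/(s-\lambda)^jT\qquad(\lambda\in\CC,\ j\geq1).\]
Thus $w_{\lambda,j}$ counts the Jordan blocks of eigenvalue $\lambda$ and size at least $j$. We list these numbers as $w_1,\dots,w_r$, with corresponding eigenvalues $\lambda_1,\dots,\lambda_r$, in such a way that for each $\lambda$ they occur in the order $j=1,2,\dots$. We have $\sum w_i=n+q$, and $\max w_i$ is the number of non-constant invariant factors. A vector bundle of rank $k$ has $T$ as a quotient if and only if $\max w_i\leq k$.

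\subsection{Filtered sheaves on the projective line}
The \textit{class} of a coherent sheaf on $\PP^1$ is the pair formed by its rank and its degree. The Euler form depends only on the classes:
\[\chi(\cE,\cF)=\dim\Hom(\cE,\cF)-\dim\Ext^1(\cE,\cF)=\rk\cE\,\rk\cF+\rk\cE\,\deg\cF-\rk\cF\,\deg\cE.\]
We have $\Ext^1(\cO(a),\cO(b))=0$ exactly when $a\leq b+1$. A vector bundle is \textit{balanced} if the degrees of its line bundle summands differ by at most one. The zero sheaf counts as balanced.

The stack $\Coh_\alpha$ of sheaves of class $\alpha$ is smooth and irreducible of dimension $-\chi(\alpha,\alpha)$, see \cite{Ho}. In positive rank, the balanced bundle is an open dense point of it.

For $\underline\alpha=(\alpha_1,\dots,\alpha_l)$, let $\Filt_{\underline\alpha}$ be the stack of filtered sheaves $0=\cE_0\subseteq\dots\subseteq\cE_l$ with $\cE_i/\cE_{i-1}$ of class $\alpha_i$. The map to the graded pieces is an iterated vector bundle stack \cite[Section 3]{GHS}. Put $\cV=V\otimes\cO$. If $\sum\alpha_i$ is the class of $\cV$, then the scheme $\HQ_{\underline\alpha}$ of such filtrations of $\cV$ is a $\GL(V)$-torsor over the open substack on which $\cE_l$ is trivial. We record these standard facts as follows.

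\begin{lemma}\label{filt}
The morphism $\Filt_{\underline\alpha}\to\prod_i\Coh_{\alpha_i}$ is smooth and surjective with irreducible fibres. The morphism $\HQ_{\underline\alpha}\to\prod_i\Coh_{\alpha_i}$ is smooth, and $\HQ_{\underline\alpha}$ is empty or of pure dimension $\sum_{i<j}\chi(\alpha_i,\alpha_j)$.
\end{lemma}

We also use that a relative Quot scheme of a flat family of sheaves is smooth over the base at every point $\cE'\subseteq\cE$ with $\Ext^1(\cE',\cE/\cE')=0$.

\subsection{Quantum Schubert calculus}\label{schubert}
Let $R$ be the Quot scheme of subsheaves $\cC\subseteq\cV$ of rank $p$ and degree $-q$, and let $R^\circ$ be the open subset of subbundles. By \cite{St}, $R$ is a smooth irreducible projective variety of dimension $mp+q(m+p)$. For $q=0$ it is the Grassmannian $\Gr(p,V)$.

Restricting the universal subsheaf to a point $x\in\PP^1$ gives a bundle $\cC_x$ on $R$ whose Chern classes do not depend on $x$. We put
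\[\Delta_w=\det\big(c_{w+j-i}(-\cC_x)\big)_{1\leq i,j\leq w}\in H^{2w^2}(R).\]
The class $\Delta_1$ is the pull-back of the hyperplane class under the Pl\"ucker map $R\to\PP(\bigwedge^pV\otimes H^0(\cO(q)))$. This map is injective on $R^\circ$.

For $w\leq\min(m,p)$, let $\sigma_{[w]}$ be the Schubert class of $\Gr(p,V)$ whose Young diagram is the $w\times w$ square. We write $*$ for the small quantum product and $t$ for its parameter, which has degree $m+p$. The structure constants of $*$ are non-negative. We need the following case of the results of A.~Bertram \cite{Be}.

\begin{theorem}\label{bertram}
If $v_1,\dots,v_l\leq\min(m,p)$ and $\sum v_i^2=\dim R$, then $\int_R\Delta_{v_1}\cdots\Delta_{v_l}$ is the coefficient of $t^q[\mathrm{pt}]$ in $\sigma_{[v_1]}*\dots*\sigma_{[v_l]}$.
\end{theorem}

Finally, let $E$ and $E'$ be bundles of rank $p$ on a variety. Let $\rho$ be the projection of the Grassmann bundle of rank $w$ quotients of $E'$, with tautological quotient $L$. The push-forward formula behind the theorem of Thom and Porteous \cite[Chapter 14]{Ful} reads
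\begin{equation}\label{porteous}
\rho_*\,c_{pw}(E^\vee\otimes L)=\det\big(c_{w+j-i}(E'-E)\big)_{1\leq i,j\leq w}.
\end{equation}

\section{Translation to pairs of subsheaves}\label{transl}
Let $P$ be the variety of subbundles $\cK\subseteq\cV$ of rank $m$ and degree $-n$. It is smooth and irreducible. For $\cK\in P$ and $\cC\in R$ we always write
\[\cQ=\cV/\cK,\qquad\cW=\cV/\cC,\]
so that $\dim P=\chi(\cK,\cQ)$ and $\dim R=\chi(\cC,\cW)$.

We recall the dictionary of Martin and Hermann \cite{MH}. For a minimal system $\Sigma$, the graphs of the maps $C(s-A)^{-1}B$ form a subbundle $\cK_\Sigma\in P$, which depends algebraically on $\Sigma$. The subbundles obtained in this way are those with fibre $\CC^m\oplus0$ at $\infty$. Likewise, taking graphs identifies the compensators of degree $q$ with those $\cC\in R^\circ$ whose fibre at $\infty$ is complementary to $\CC^m\oplus0$. Both statements hold over $\RR$ as well.

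For $\cK\in P$ we define
\[S_{\cK}=\{\cC\in R^\circ\mid\cV/(\cK+\cC)\cong T\}.\]

\begin{lemma}\label{dictionary}
If $\Sigma$ is minimal, then $\Sol(\Sigma,\Omega)=S_{\cK_\Sigma}$.
\end{lemma}
\begin{proof}
Put $\cK=\cK_\Sigma$. Since $T$ vanishes at $\infty$, every element of $S_\cK$ is a compensator. Conversely, if $\cC$ is a compensator, then $\cV/(\cK+\cC)$ vanishes at $\infty$. It remains to identify this sheaf with $\coker(s-X)$ over $\CC[s]$.

Consider the square polynomial matrix of the map
\[(x,z,u,y)\mapsto\big((s-A)x-Bu,\ y-Cx,\ (s-F)z-Gy,\ u-Hz-Jy\big).\]
Eliminating $y$ and $u$ shows that its cokernel is $\coker(s-X)$. On the other hand, by minimality, the cokernel of the $x$-columns in the first two block rows is $\cQ$, and the cokernel of the $z$-columns in the last two is $\cW$. The remaining columns induce the natural map $\cV\to\cQ\oplus\cW$, whose cokernel is $\cV/(\cK+\cC)$.
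\end{proof}

We have $S_{g\cK}=gS_\cK$ for $g\in\GL(V)$, and every $\GL(V)$-orbit in $P$ contains some $\cK_\Sigma$. Hence a $\GL(V)$-invariant statement that holds on a non-empty open subset of $P$ holds for $\cK_\Sigma$ with $\Sigma$ generic. We will use this without further mention.

\section{An assignability criterion}\label{crit}
We fix a class $\Omega$ and put
\[e=mp+q(m+p)-\sum_{i=1}^rw_i^2.\]
If $e\geq0$ and all $w_i\leq\min(m,p)$, let $d(\Omega)$ be the coefficient of $t^q[\mathrm{pt}]$ in
\[\sigma_{[w_1]}*\dots*\sigma_{[w_r]}*\sigma_{[1]}^{*e}.\]
Otherwise, put $d(\Omega)=0$.

\begin{theorem}\label{main}
The following conditions are equivalent:
\begin{enumerate}
\item $\Sol(\Sigma,\Omega)\neq\emptyset$ for a generic system $\Sigma$;
\item $d(\Omega)>0$;
\item all $w_i\leq\min(m,p)$, and $\sigma_{[w_1]}*\dots*\sigma_{[w_r]}$ is not divisible by $t^{q+1}$.
\end{enumerate}
If they fail, then $\Sol(\Sigma,\Omega)$ is empty for generic $\Sigma$. If they hold, then for generic $\Sigma$ the closure of $\Sol(\Sigma,\Omega)$ in $R$ has pure dimension $e$ and class $\Delta_{w_1}\cdots\Delta_{w_r}$. In particular, for $e=0$ there are exactly $d(\Omega)$ solutions.
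\end{theorem}

For static feedback, the third condition says that the squares fit into the $p\times m$ rectangle and that $\sigma_{[w_1]}\cdots\sigma_{[w_r]}\neq0$ in $H^*(\Gr(p,V))$.

If $S_\cK\neq\emptyset$, then $T$ is a quotient of the bundles $\cQ$ and $\cW$, so all $w_i\leq\min(m,p)$. We may therefore assume this inequality until the end of the proof. We first realize $S_\cK$ inside the zero scheme of a section of a vector bundle, and then show that the remaining zeros do not contribute.

\subsection{Chains of elementary modifications}
Let $\cE$ be a vector bundle of rank $k\geq\max w_i$. We denote by $\Fl(\cE)$ the variety of chains
\[\cE=\cE_0\supset\cE_1\supset\dots\supset\cE_r,\qquad\cE_{i-1}/\cE_i\cong\cO_{\lambda_i}^{\,w_i},\]
where $\cO_\lambda$ is the skyscraper sheaf of length one at $\lambda$. Choosing $\cE_i$ amounts to choosing a quotient $L_i$ of dimension $w_i$ of the fibre of $\cE_{i-1}$ at $\lambda_i$. So $\Fl(\cE)$ is an iterated Grassmann bundle of dimension $\sum w_i(k-w_i)$.

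\begin{lemma}\label{chains}
The chains with $\cE/\cE_r\cong T$ form a dense open subset of $\Fl(\cE)$. Each subsheaf of $\cE$ with quotient isomorphic to $T$ is the last member of exactly one chain.
\end{lemma}
\begin{proof}
Put $f_i=\prod_{j\leq i}(s-\lambda_j)$. By our ordering, $f_{i-1}T/f_iT\cong\cO_{\lambda_i}^{\,w_i}$. Given a chain, put $T'=\cE/\cE_r$ and $T'_i=\cE_i/\cE_r$. Then $f_iT'\subseteq T'_i$ and $\dim T'_i=\dim f_iT$. Since $f_rT'=0$, the module $T'$ is determined by the dimensions of the $f_iT'$. Hence $T'\cong T$ if and only if $f_iT'=T'_i$ for all $i$. This is a maximal rank condition, so it is open, and it determines the chain from $\cE_r$. Conversely, every surjection $\cE\to T$ gives such a chain, and a surjection exists.
\end{proof}

For $\cK\in P$, let $Y_\cK\subseteq R\times\Fl(\cQ)$ be the scheme of pairs $(\cC,\cQ_\bullet)$ for which the map $\cC\to\cQ/\cQ_r$ vanishes. It is the zero scheme of a section of the vector bundle $M$ with fibres $\Hom(\cC,\cQ/\cQ_r)$. As $M$ has rank $p\sum w_i$, every irreducible component of $Y_\cK$ has dimension at least $e$.

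\begin{lemma}\label{push}
The push-forward of the top Chern class of $M$ to $R$ is $\Delta_{w_1}\cdots\Delta_{w_r}$.
\end{lemma}
\begin{proof}
The bundle $M$ has a filtration with quotients $\cC_{\lambda_i}^\vee\otimes L_i$. The universal sheaf $\cQ_{i-1}$ is a vector bundle on the product of $\PP^1$ with the $(i-1)$-th stage of the tower $\Fl(\cQ)$. Its restriction to $\infty$ is trivial, so its restriction to $\lambda_i$ has trivial Chern classes. Now apply \eqref{porteous} and the projection formula for $i=r,r-1,\dots,1$.
\end{proof}

\subsection{The degenerate zeros}
The schemes $Y_\cK$ are the fibres of a projective morphism $Y\to P$. We call a point $(\cK,\cC,\cQ_\bullet)\in Y$ \textit{regular} if
\[\cK\cap\cC=0,\qquad\cC\in R^\circ,\qquad\cQ/\cQ_r\cong T.\]
The bundles $\cC$ and $\cQ_r$ both have rank $p$ and degree $-q$. So the first condition means that $\cC\to\cQ_r$ is an isomorphism. By Lemma \ref{chains}, the regular points of $Y_\cK$ map bijectively onto $S_\cK$.

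\begin{proposition}\label{dimension}
The regular points form an open subscheme $Y^{\rm reg}$ of $Y$. It is either empty, or smooth and irreducible of dimension $\dim P+e$. In the second case, $\cK$ and $\cC$ are balanced at its general point. Every irreducible component of $Y\setminus Y^{\rm reg}$ has dimension less than $\dim P+e$.
\end{proposition}
\begin{proof}
Given a point of $Y$, let $\cV_i\subseteq\cV$ be the preimage of $\cQ_i$, and put
\[\cN=\cK\cap\cC,\qquad\cK'=\cK/\cN,\qquad\cC'=\cC/\cN,\]
\[\cF=\cV/(\cK+\cC),\qquad\cF'=\cV_r/(\cK+\cC).\]
The exact sequence $0\to\cN\to\cC\to\cQ_r\to\cF'\to0$ shows that $\cF'$ and $\cN$ have the same class $\nu$. This class determines the classes of all the other sheaves. It partitions $Y$ into finitely many constructible sets $Y_\nu$.

A point of $Y_\nu$ is determined by the filtration
\[0\subseteq\cN\subseteq\cK+\cC\subseteq\cV_r\subset\dots\subset\cV_0=\cV\]
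together with the decomposition $\cK'\oplus\cC'$ of its second graded piece. Let $\underline\alpha$ be the type of this filtration, and put
\[\mathfrak B=\Coh_\nu\times\Coh_{[\cK']}\times\Coh_{[\cC']}\times\Coh_\nu\times\prod_{i=1}^rB\GL_{w_i}.\]
We map $\mathfrak B$ to $\prod_j\Coh_{\alpha_j}$ by taking the direct sum of the second and third factors, and by regarding a vector space of dimension $w_i$ as a sheaf at $\lambda_i$. Let $Z_\nu$ be the fibre product of $\mathfrak B$ and $\HQ_{\underline\alpha}$ over $\prod_j\Coh_{\alpha_j}$. Its points have no non-trivial automorphisms, and the open subset where $\cV/\cK$ is locally free maps bijectively onto $Y_\nu$.

By Lemma \ref{filt}, $Z_\nu$ is smooth. If it is non-empty, its dimension is
\begin{align*}
\dim Z_\nu&=\dim\HQ_{\underline\alpha}+\dim\mathfrak B-\dim\textstyle\prod_j\Coh_{\alpha_j}\\
&=\chi(\cN,\cK'\oplus\cC'\oplus\cF)+\chi(\cK'\oplus\cC',\cF)+\chi(\cF',T)\\
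&\qquad+\chi(\cK',\cC')+\chi(\cC',\cK')-\textstyle\sum w_i^2.
\end{align*}
On the other hand,
\[\dim P+\dim R=\chi(\cN\oplus\cK',\cC'\oplus\cF)+\chi(\cN\oplus\cC',\cK'\oplus\cF).\]
Since $[\cF']=[\cN]$ and $[\cF]=[\cN]+[T]$, subtraction gives
\[\dim Z_\nu-(\dim P+e)=\chi(\cF',T)-\chi(\cN,\cF)=-(\rk\cN)^2.\]
As $\cN$ is torsion-free, this proves the required estimate for $\nu\neq0$.

Now let $\nu=0$. The set $Y_0$ is open in $Y$. As a scheme it is an open part of $Z_0$, since both represent the functor of chains $\cV_\bullet$ with a decomposition $\cV_r=\cK\oplus\cC$ and with $\cV/\cK$ locally free. In turn, $Z_0$ is a $\GL(V)$-torsor over an open part of the fibre product $\mathfrak X$ of $\mathfrak B$ and $\Filt_{\underline\alpha}$. By Lemma \ref{filt}, $\mathfrak X$ is irreducible, and $\cK$ and $\cC$ are balanced at its general point.

The conditions that $\cV_0/\cV_r\cong T$ and that $\cV_0/\cC$ be locally free are open on $\mathfrak X$, the former by the proof of Lemma \ref{chains}. They hold at some point of $\mathfrak X$. Indeed, choose a bundle $\cE$ of rank $m$ and degree $q$ and a chain in $\Fl(\cE)$ with $\cE/\cE_r\cong T$. Then put $\cK=\cE_r$ and $\cV_i=\cE_i\oplus\cC$, for any bundle $\cC$ of the right class. Hence $Y^{\rm reg}$ is open and dense in $Y_0$, which is empty or irreducible of dimension $\dim P+e$.
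\end{proof}

\subsection{Proof of the criterion}
\begin{proof}[Proof of Theorem \ref{main}]
Let $\cK\in P$ be general. If $e<0$, then $Y_\cK$ is empty by Proposition \ref{dimension}, and the first two conditions both fail.

Let $e\geq0$. By Proposition \ref{dimension} and generic smoothness, the regular part of $Y_\cK$ is empty or smooth of pure dimension $e$, and its complement has smaller dimension. Every component of $Y_\cK$ has dimension at least $e$, so the regular part is dense. Thus $Y_\cK$ is empty, or generically reduced of the expected dimension. In both cases its fundamental class is the top Chern class of $M$. The regular part maps bijectively onto $S_\cK$ and we are in characteristic zero, so Lemma \ref{push} gives
\[[\,\overline{S_\cK}\,]=\Delta_{w_1}\cdots\Delta_{w_r}.\]
By Theorem \ref{bertram}, we obtain $\int_{\overline{S_\cK}}\Delta_1^e=d(\Omega)$. The Pl\"ucker map is injective on $S_\cK$, so this integral is the degree of the image of $\overline{S_\cK}$. It is positive if and only if $S_\cK\neq\emptyset$. Together with Lemma \ref{dictionary}, this proves all claims except the equivalence of the last two conditions.

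The second condition clearly implies the third. Conversely, suppose that the product contains a term $t^k\sigma_\mu$ with $k\leq q$. Then $\sum w_i^2=k(m+p)+|\mu|$, so $e\geq0$. By the quantum Pieri rule \cite{Be}, $\sigma_{[1]}*\sigma_\mu$ contains every class obtained by adding one box to $\mu$ inside the rectangle, and $\sigma_{[1]}*[\mathrm{pt}]$ is $t$ times a Schubert class. Repeated multiplication by $\sigma_{[1]}$ therefore leads from $t^k\sigma_\mu$ to $t^q[\mathrm{pt}]$, and by comparing degrees this takes $e$ steps. No cancellation occurs, so $d(\Omega)>0$.
\end{proof}

The criterion and the count depend only on the multiset of Weyr numbers. It does not matter which of them belong to the same eigenvalue. If all $w_i$ equal $1$, we recover the threshold $n+q\leq mp+q(m+p)$ and the counts of \cite{BB,RRW}.

\begin{example}
Let $m=p=3$, $n=4$ and $q=0$, and let $\Omega$ have Weyr numbers $2,2$. There are nine feedback parameters and $\Omega$ has codimension eight. Nevertheless $\Omega$ cannot be assigned to a generic system, because $\sigma_{[2]}^2=0$ in $H^*(\Gr(3,6))$.

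This can be confirmed directly. The matrices in $\Omega$ satisfy a fixed quadratic equation $f(X)=0$. Choose a non-zero row $\ell$ and a non-zero column $v$ with $\ell B=0$ and $Cv=0$. Then $\ell f(A+BJC)v=\ell f(A)v$ for all $J$, and this is non-zero for generic $A$.
\end{example}

\begin{example}
Let $m=p=4$, $n=8$ and $q=0$. In $H^*(\Gr(4,8))$ we have
\[\sigma_{[2]}^2=\sigma_{44}+\sigma_{431}+\sigma_{422}+\sigma_{3311}+\sigma_{3221}+\sigma_{2222}.\]
Each summand is its own Poincar\'e dual, so $\sigma_{[2]}^4=6[\mathrm{pt}]$. A generic system therefore has exactly six complex feedback matrices $J$ for which $A+BJC$ is nilpotent with two Jordan blocks of size four. It also has exactly six for which $A+BJC$ is diagonalizable with four prescribed double eigenvalues.
\end{example}

\section{Real feedback}\label{real}
\subsection{Consequences of the criterion}
\begin{corollary}\label{realcor}
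Let $\Omega$ be real.
\begin{enumerate}
\item The set of real systems $\Sigma$ for which $\Sol(\Sigma,\Omega)$ contains a real compensator has non-empty Euclidean interior if and only if $d(\Omega)>0$.
\item If $d(\Omega)$ is odd, then a generic real system belongs to this set.
\end{enumerate}
\end{corollary}
\begin{proof}
If $d(\Omega)=0$, the set lies in a proper algebraic subset. Let $d(\Omega)>0$, so that $Y^{\rm reg}$ dominates $P$. Let $\cK_0$ and $\cC_0$ be the balanced bundles with the classes of $\cK$ and $\cC$. Consider the open set of extensions in $\Ext^1(T,\cK_0\oplus\cC_0)$ whose middle term is trivial and contains $\cK_0$ and $\cC_0$ as subbundles. Let $U$ be the variety of such extensions together with a basis of the global sections of the middle term. It is smooth, irreducible and defined over $\RR$, and its real points are Zariski dense.

By Proposition \ref{dimension}, $U$ dominates $Y^{\rm reg}$ and hence $P$. So $U\to P$ is a submersion at some real point. The set of real $\cK$ for which $S_\cK$ has a real point thus has non-empty interior. This interior is stable under $\GL_{m+p}(\RR)$, so it contains $\cK_\Sigma$ for some real $\Sigma$. The first claim follows by continuity.

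For the second claim, intersect the Pl\"ucker image of $\Sol(\Sigma,\Omega)$ with $e$ general real hyperplanes. This gives $d(\Omega)$ compensators, which are permuted by complex conjugation. If their number is odd, one of them is real.
\end{proof}

For instance, let $m=2$, $p=5$, $n=8$ and $q=0$, and take the Weyr numbers $2,1,1,1,1,1,1$. Then $e=0$ and $d(\Omega)=5$, the number of standard tableaux of shape $(3,3)$. So a generic real system has a real solution.

\subsection{Classes with a bounded number of invariant factors}
Write $n=\kappa_1+\dots+\kappa_m$ with integers $0\leq\kappa_1\leq\dots\leq\kappa_m\leq\kappa_1+1$. These are the controllability indices of a generic system. The next theorem needs no parity condition, and its open set does not depend on the class to be assigned.

\begin{theorem}\label{uniform}
Let $1\leq c\leq m$ and $c<p$, and assume that
\begin{equation}\label{bound}
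\kappa_1+\dots+\kappa_c\leq q+(p-c)\left(\left\lfloor\frac qm\right\rfloor+1\right).
\end{equation}
Then a generic real system $\Sigma$ has the following property: for every real class $\Omega$ with at most $c$ non-constant invariant factors, $\Sol(\Sigma,\Omega)$ contains a real compensator.
\end{theorem}

By transposition, the same holds with the roles of $m$ and $p$ exchanged. For $c=1$ and $q=0$, condition \eqref{bound} is Wang's condition $n<mp$. For $c=1$ and arbitrary $q$, it is the condition of \cite{RW}. Those results are proved by perturbing a compensator for which $\cK\cap\cC$ has rank one. We perturb one for which it has rank $c$.

Put $\kappa=\kappa_1+\dots+\kappa_c$, and let
\[\cN_0=\bigoplus_{j\leq c}\cO(-\kappa_j),\qquad\cK'_0=\bigoplus_{j>c}\cO(-\kappa_j).\]
Let $\cC'_0$ be the balanced bundle of rank $p-c$ and degree $\kappa-q$. For subsheaves $\cK,\cC\subseteq\cV$, we keep the notation $\cN,\cK',\cC',\cF$ from the proof of Proposition \ref{dimension}. We call $\cC$ a \textit{centre} for $\cK$ if
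\begin{enumerate}
\item[(a)] $\cN\cong\cN_0$, $\cK'\cong\cK'_0$ and $\cC'\cong\cC'_0$;
\item[(b)] $\Ext^1(\cC',\cW)=0$;
\item[(c)] $\cF$ is a balanced vector bundle.
\end{enumerate}
In this case $\cF$ has rank $c$ and degree $n+q-\kappa$. The exact sequences
\begin{equation}\label{sequences}
0\to\cC'\to\cQ\to\cF\to0,\qquad0\to\cK'\to\cW\to\cF\to0
\end{equation}
show that $\cK\in P$ and $\cC\in R^\circ$. Note also that $\Ext^1(\cN,\cK')=0$, because the $\kappa_j$ differ by at most one.

\begin{lemma}\label{centre}
Under the assumptions of Theorem \ref{uniform}, there is a non-empty $\GL(V)$-stable open subset of $P$ all of whose real points have a real centre.
\end{lemma}
\begin{proof}
We first construct one complex pair. There is a flag $\cN\subset\cC\subset\cV$ of subsheaves of the required classes, for example with $\cN\cong\cO^{c-1}\oplus\cO(-\kappa)$ and $\cC\cong\cO^{p-1}\oplus\cO(-q)$. By Lemma \ref{filt}, we can deform it so that $\cN$, $\cC'$ and $\cW$ are balanced. The summands of $\cW$ then have degree at least $\lfloor q/m\rfloor$. By \eqref{bound}, those of $\cC'$ have degree at most $\lfloor q/m\rfloor+1$. So (b) holds.

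Choose $m-c$ vectors of $V$ for which $\cO^{m-c}\to\cW$ is injective. Embed $\cK'_0$ into this subsheaf $\cO^{m-c}$ of $\cV$, and put $\cK=\cN\oplus\cK'_0$. Then $\cK\cap\cC=\cN$, and (a) holds. By Lemma \ref{filt}, the space of filtrations $\cN\subset\cK+\cC\subset\cV$ with a decomposition of the middle piece is smooth over the product of the four stacks containing $\cN$, $\cK'$, $\cC'$ and $\cF$. Conditions (a) and (b) are open on this space, so a further deformation achieves (c).

Next, consider the tower of relative Quot schemes over $P$ in which one chooses first $\cN\subseteq\cK$ and then $\cC'\subseteq\cV/\cN$. It is smooth over $P$ at our pair, since $\Ext^1(\cN,\cK')=0=\Ext^1(\cC',\cW)$. The injectivity of $\cK'\oplus\cC'\to\cV/\cN$ and conditions (a)--(c) hold in a neighbourhood of this point. Hence all $\cK$ in a non-empty open subset of $P$ have a complex centre. We may take this subset to be $\GL(V)$-stable.

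Finally, let $\cK$ be a real point of this subset. Consider the open subset of $\Hom(\cN_0,\cK)$ formed by the subbundle embeddings with $\Ext^1(\cC'_0,\cV/\cN_0)=0$. Over it, the spaces $\Hom(\cC'_0,\cV/\cN_0)$ form a vector bundle. Its total space is defined over $\RR$, and its real points are Zariski dense. The points for which $\cK/\cN_0\oplus\cC'_0\to\cV/\cN_0$ is injective and defines a centre form an open subset. This subset is non-empty: for a complex centre, $\Ext^1(\cC',\cV/\cN)$ vanishes because $\Ext^1(\cC',\cC')$ and $\Ext^1(\cC',\cW)$ do. Therefore it has a real point.
\end{proof}

\begin{lemma}\label{kernel}
Let $\cF$ be a real balanced bundle of rank $c$, and let $T$ be real with $\max w_i\leq c$. Then there is a real surjection $\cF\to T$ with balanced kernel.
\end{lemma}
\begin{proof}
Write a balanced bundle as a sum of line bundles, and twist $w$ summands of largest degree by $\cO(-\lambda)$. The result is again balanced. So $\Fl(\cF)$ contains a chain with balanced last member. This is an open condition and $\Fl(\cF)$ is irreducible, so by Lemma \ref{chains} there is a complex surjection $\cF\to T$ with balanced kernel. Such surjections form a Zariski open subset of $\Hom(\cF,T)$, which therefore contains a real point.
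\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
By Lemmas \ref{dictionary} and \ref{centre}, it suffices to show that if a real $\cK\in P$ has a real centre $\cC$, then $S_\cK$ has a real point for every $\Omega$ as in the theorem.

Choose a surjection $\cF\to T$ as in Lemma \ref{kernel}. Its kernel $\cF'$ is balanced of rank $c$ and degree $-\kappa$, so $\cF'\cong\cN$. Let $\pi\colon\cQ\to T$ and $\pi'\colon\cW\to T$ be the induced maps.

On the smooth real variety $R^\circ\times\Hom(\cQ,T)$, consider the equation $\tilde\pi|_{\tilde\cC}=0$ for a pair $(\tilde\cC,\tilde\pi)$. It is given by a section of the vector bundle with fibres $\Hom(\tilde\cC,T)$, and $(\cC,\pi)$ is a solution. The derivative at this point is
\[D\colon\Hom(\cC,\cW)\oplus\Hom(\cQ,T)\to\Hom(\cC,T),\qquad(\delta,\varepsilon)\mapsto\pi'\delta+\varepsilon|_\cC.\]
Since $\cF$ is locally free, $\Ext^1(\cF,T)=0$. By the first sequence in \eqref{sequences}, the maps $\varepsilon|_\cC$ are thus exactly the maps $\cC\to T$ that vanish on $\cN$. Moreover, each arrow in
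\begin{equation}\label{surjections}
\Hom(\cC,\cW)\to\Hom(\cN,\cW)\to\Hom(\cN,\cF)\to\Hom(\cN,T)
\end{equation}
is surjective, because $\Ext^1(\cC',\cW)$, $\Ext^1(\cN,\cK')$ and $\Ext^1(\cN,\cF')$ vanish. It follows that $D$ is surjective. Near $(\cC,\pi)$, the real solutions therefore form a manifold with tangent space $\ker D$.

By \eqref{surjections}, we can choose a real $\delta$ whose image in $\Hom(\cN,\cF)$ is an isomorphism onto $\cF'$. Then $\pi'\delta$ vanishes on $\cN$, so $(\delta,\varepsilon)\in\ker D$ for some real $\varepsilon$. Let $(\cC_\tau,\pi_\tau)$ be a real analytic curve of solutions through $(\cC,\pi)$ with this tangent vector.

The fibre of $\cC\to\cQ$ at $\infty$ is a linear map with kernel $\cN_\infty$ and cokernel $\cF_\infty$, both of dimension $c$. The derivative of the family $\cC_\tau\to\cQ$ induces the map $\cN_\infty\to\cF_\infty$ given by $\delta$. This is an isomorphism, since $T$ vanishes at $\infty$. In local frames, the determinant of $\cC_\tau\to\cQ$ at $\infty$ is therefore $a\tau^c+O(\tau^{c+1})$ with $a\neq0$.

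For small $\tau\neq0$, the map $\cC_\tau\to\cQ$ is thus injective, and its cokernel has length $n+q$. The map $\pi_\tau$ is still surjective and factors through this cokernel. Since $T$ also has length $n+q$, the cokernel is isomorphic to $T$. Hence $\cC_\tau$ is a real point of $S_\cK$.
\end{proof}

\subsection{Static feedback and deadbeat control}
We now let $q=0$ and put $\mu=\min(m,p)$. Comparing the two theorems shows that Theorem \ref{uniform} is close to optimal.

\begin{corollary}\label{static}
Let $1\leq c\leq\mu$. If $c(n+\mu)\leq mp$, then a generic real system can be assigned every real class with at most $c$ non-constant invariant factors by real static output feedback. If $c(n-c/4)>mp$, then some such class cannot be assigned to a generic system, even by complex feedback.
\end{corollary}
\begin{proof}
By transposition we may assume $\mu=m$. The first inequality gives $\kappa\leq cn/m\leq p-c$, and in particular $c<p$. So Theorem \ref{uniform} applies.

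For the second claim, write $n=ac+b$ with $0\leq b<c$. Take the nilpotent class whose Weyr numbers are $a$ copies of $c$, followed by $b$ if $b\neq0$. Then $\sum w_i^2=cn-b(c-b)\geq c(n-c/4)>mp$, so $e<0$.
\end{proof}

The \textit{deadbeat time} of a real system is the least $N$ for which there is a real matrix $J$ with $(A+BJC)^N=0$. For the corresponding system in discrete time, it is the least number of steps in which a static output feedback can bring every state to rest.

\begin{corollary}
Assume $n+\mu\leq mp$, and put $c=\min\{\mu,\lfloor mp/(n+\mu)\rfloor\}$. The deadbeat time $N$ of a generic real system satisfies
\[\max\left\{\frac n\mu,\frac{n^2}{mp}\right\}\leq N\leq\left\lceil\frac nc\right\rceil.\]
In particular, $N\sim n^2/(mp)$ as $n/\max(m,p)$ and $mp/n$ both tend to infinity.
\end{corollary}
\begin{proof}
There are finitely many nilpotent classes, so Theorem \ref{main} applies to all of them at once. If a class of nilpotency index $N$ can be assigned, then its $N$ Weyr numbers satisfy $w_i\leq\mu$ and $n^2/N\leq\sum w_i^2\leq mp$. This gives the lower bound.

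For the upper bound, apply Corollary \ref{static} to a nilpotent class with at most $c$ Jordan blocks, each of size at most $\lceil n/c\rceil$. In the stated range we have $c\sim mp/n$ and $n^2/(mp)\to\infty$, which gives the last claim.
\end{proof}

\end{document}
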